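\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Nonperturbative Effects and the Large-Genus Behavior\\ of $c<1$ Noncritical String Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The coefficient of the one-instanton effect in $(p,q)$ noncritical string theory is known at one loop from a saddle point calculation in the two-matrix model. We prove, for every coprime pair $(p,q)$, that this coefficient fixes the growth of the genus expansion. The complete large-genus expansion of the free energy is shown to be the all-order series of a single ZZ instanton, with an exactly determined weight. We identify this instanton and find that it is the lightest one only in the unitary models. We also obtain the two-loop coefficient of every ZZ instanton in closed form.
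\end{abstract}

\section{Introduction}

String perturbation theory is expected to diverge like $(2g)!$ at genus $g$, and this divergence is the original evidence for effects of order $\exp(-S_0/g_{\rm s})$ \cite{Shenker}. In noncritical string theory both the divergence and the effects can be computed, so one can ask exactly how they are related.

The possible values of $S_0$ follow from the string equation \cite{David,EZ} and are the actions of ZZ branes \cite{KK,SS}. The coefficient of the exponential is not fixed by linearizing that equation. It was computed for $c=0$ in \cite{Hanada}. Ishibashi, Kuroki and Yamaguchi \cite{IKY} obtained it at one loop for all $(p,q)$ and showed that it is universal (see also \cite{FIS}). Their result was extended to multi-instantons and matched with string field theory in \cite{EMMS}. For the one-matrix model, that is $p=2$, higher loops and Stokes data have been derived from matrix integrals and tested numerically \cite{MSW,GS,Kager}.

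These calculations give the contribution of a chosen saddle point. They do not prove which saddle point controls the perturbation series, or with what weight. For $(2,3)$ this is settled by the theory of the Painlev\'e I equation \cite{Kapaev}. The related constant for Weil--Petersson volumes was determined recently \cite{LX,Wang}; in \cite{LX} it is transported from Painlev\'e I along a family of two-sheeted curves. For general spectral curves there is a $(2g)!$ upper bound \cite{BEG}, and for $(3,4)$ there is a Riemann--Hilbert analysis of a special solution \cite{Hayford}. We know of no proof of the sharp growth for any $p\ge3$, and of no two-loop formula for general $(p,q)$.

In this paper we supply both. We prove that
\[
F_g\sim\frac{\nu\,|\mathcal N|}{\pi}\,A_*^{2-2g}\sum_{l\ge0}c_l\,\Gamma\!\left(2g-\tfrac52-l\right),
\]
where $A_*$ is the action of a specified ZZ brane, $\mathcal N$ is the coefficient of \cite{IKY}, the $c_l$ are its loop corrections, and $\nu$ is $1$ for $p=2$ and $2$ for $p\geq3$. The precise statement is eq.~(\ref{main}), and $c_1$ is given in eq.~(\ref{c1}).

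Several of our tools are borrowed. These are determinantal formulas \cite{BE,BBE,ABDKS}, the recursive matching to Airy series used in Riemann--Hilbert analysis \cite{DKMVZ}, and the principle that a product of factorially divergent series is dominated by terms with one large factor \cite{Bender}. The idea of extracting large-genus asymptotics from determinantal formulas is due to \cite{EGGGL}, where the underlying differential equation is explicit. In our case its coefficients are themselves unknown divergent series. The new step is an estimate of the matching recursion that reaches exactly the instanton action.

Section 2 defines the free energies and the instanton series. Section 3 constructs the kernel from which both are computed. Section 4 gives the two-loop coefficient and section 5 the large-genus behavior. Section 6 contains conclusions and discussions. Appendix A compares our formulas with string equations, and appendices B and C contain two technical parts of the proof.

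\section{Nonperturbative effects in $(p,q)$ string theory}

Let $2\le p<q$ be coprime. The double scaled two-matrix model in the conformal background has the spectral curve \cite{SS,IKY}
\begin{equation}
x={\rm T}_p(z)=\cos p\theta,\qquad y={\rm T}_q(z)=\cos q\theta,\qquad z=\cos\theta .
\end{equation}
Our expansion parameter is $\hbar=\pm g_{\rm s}/(4\xi^{p+q})$ in the notation of \cite{IKY}. We write $\Phi(z)=\sum_i\Phi_iz^i$ for a primitive of $y\,dx$.

The zeros of $dx$ are $z_j=\cos\theta_j$, with $\theta_j=\pi j/p$ and $1\le j\le p-1$. Around $z_j$ we put $z=\cos(\theta_j+\phi)$ and $\bar z=\cos(\theta_j-\phi)$, so that $x(\bar z)=x(z)$. The bar never means complex conjugation. Then
\begin{align}
D_j(\phi)&\equiv\Phi(z)-\Phi(\bar z)=2p(-1)^j\sin(q\theta_j)\,S(\phi),\label{D}\\
S(\phi)&\equiv\int_0^\phi\sin ps\,\sin qs\,ds=\frac{\sin(q-p)\phi}{2(q-p)}-\frac{\sin(q+p)\phi}{2(q+p)} .\nonumber
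\end{align}

The genus expansion of the two-matrix model is computed by topological recursion, which is compatible with the double scaling limit \cite{CEO,EO}. We take this as the definition of the perturbation series. Thus $\omega_{0,1}=y\,dx$, $\omega_{0,2}=dz\,dw/(z-w)^2$, and
\begin{align}
\omega_{g,b+1}(w,I)=\sum_j\Res_{z=z_j}\frac{\int_{\bar z}^z\omega_{0,2}(w,\cdot)}{2(y(z)-y(\bar z))\,dx(z)}
\Big[&\omega_{g-1,b+2}(z,\bar z,I)\nonumber\\
&+{\sum}'\omega_{g_1,|J|+1}(z,J)\,\omega_{g_2,|I\setminus J|+1}(\bar z,I\setminus J)\Big].\label{TR}
\end{align}
The primed sum runs over $g_1+g_2=g$ and $J\subset I$ and omits $\omega_{0,1}$. The free energy is $\sum_g\hbar^{2g-2}F_g$, where
\begin{equation}
F_g=\frac1{2-2g}\sum_j\Res_{z=z_j}\Phi\,\omega_{g,1},\qquad g\ge2 .\label{Fg}
\end{equation}

Worldsheets with any number of handles and boundaries are summed in the kernel
\begin{equation}
K(z,w)=\frac1{z-w}\exp\Bigg[\sum_{2g-2+b>0}\frac{\hbar^{2g-2+b}}{b!}\int_w^z\!\!\cdots\!\int_w^z\omega_{g,b}\Bigg]=\sum_{r\ge0}\hbar^rK_r(z,w).\label{K}
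\end{equation}
In the continuum theory an instanton is the integral of this kernel between two sheets over the same $x$ \cite{FY,FIS}. Accordingly we define
\begin{equation}
\delta F_{m,n}=\frac1{2\pi}\int d\phi\;G_m(\phi)\,e^{-D_m(\phi)/\hbar},\qquad
G_j(\phi)=K(\bar z,z)\sqrt{\sin^2\theta_j-\sin^2\phi}\,,\label{dF}
\end{equation}
as the formal saddle point expansion at the double point $\phi_n=\pi n/q$, $1\le n\le q-1$. We write $G_j=\sum_r\hbar^rG_{j,r}$. The action is
\begin{equation}
A_{m,n}=D_m(\phi_n)=-(-1)^{m+n}\frac{2pq}{q^2-p^2}\sin\frac{\pi mq}p\,\sin\frac{\pi np}q .
\end{equation}
Since $D_m''(\phi_n)=-(q^2-p^2)A_{m,n}$ and $G_{m,0}=\frac12(\cot^2\phi-\cot^2\theta_m)^{1/2}$, we have
\begin{align}
\delta F_{m,n}&=\mathcal N_{m,n}\,e^{-A_{m,n}/\hbar}\sum_{l\ge0}c_l^{(m,n)}\Big(\frac\hbar{A_{m,n}}\Big)^{l+1/2},\qquad c_0^{(m,n)}=1,\label{series}\\
\mathcal N_{m,n}^2&=-\frac{\cot^2\phi_n-\cot^2\theta_m}{8\pi(q^2-p^2)} .\label{N}
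\end{align}
The term $l=0$ is the result of \cite{IKY,EMMS}, up to the orientation of the contour. The numbers $c_l^{(m,n)}$ do not depend on the sign or normalization of $\hbar$.

\section{The kernel}

The definition (\ref{K}) is not suited to estimates, because the recursion (\ref{TR}) is nonlinear. In this section we obtain $K$ from a linear recursion. A star denotes the substitution $\hbar\to-\hbar$. Analytic properties of series in $\hbar$ are meant coefficient by coefficient.

We use the Airy series $u=\sum u_lt^l$ and $v=\sum v_lt^l$, where
\begin{equation}
u_l=\frac{\Gamma(l+\frac16)\Gamma(l+\frac56)}{2\pi\,l!},\qquad v_l=-\frac{\Gamma(l-\frac16)\Gamma(l+\frac76)}{2\pi\,l!}.
\end{equation}
They satisfy the Airy equation and its Wronskian relation in the form
\begin{equation}
v=u-\tfrac13tu-2t^2u',\qquad u=v+\tfrac13tv-2t^2v',\qquad u(t)v(-t)+u(-t)v(t)=2 .\label{airy}
\end{equation}
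For fixed $M$ and $l\to\infty$ it is known \cite{Olver} that
\begin{equation}
u_l\simeq\frac1{2\pi}\sum_{r=0}^M(-1)^ru_r\Gamma(l-r),\qquad v_l\simeq-\frac1{2\pi}\sum_{r=0}^M(-1)^rv_r\Gamma(l-r),\label{late}
\end{equation}
with errors $O(\Gamma(l-M-1))$.

Near $z_j$ we set $t=\hbar/D_j$ and define the involution
\begin{equation}
(\sigma f)(z)=\rho\,f(\bar z),\qquad\rho=\Big(-\frac{d\bar z}{dz}\Big)^{1/2}=\Big(\frac{\sin(\theta_j-\phi)}{\sin(\theta_j+\phi)}\Big)^{1/2},\qquad\rho(z_j)=1.
\end{equation}
It anticommutes with $D_j$. It is also antisymmetric for the pairing $\langle f,h\rangle_j=\Res_{z_j}fh\,dz$. By the last relation in (\ref{airy}), the operators
\begin{equation}
V_j=u\,\frac{1+\sigma}2+v\,\frac{1-\sigma}2,\qquad U_j=\frac{u^*+v^*}2+\frac{v-u}2\,\sigma
\end{equation}
are inverse to each other. The antisymmetry of $\sigma$ gives
\begin{equation}
\langle V_j^*h,f\rangle_j=\langle h,U_jf\rangle_j .\label{transpose}
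\end{equation}
Let $\mathcal H_j$ be the space of series $V_jh$ with $h$ holomorphic at $z_j$, and let $\mathcal H_j^*$ be its image under $\hbar\to-\hbar$. By (\ref{transpose}) these two spaces are orthogonal. The first two relations in (\ref{airy}), together with the fact that $\Phi-D_j/2$ commutes with $\sigma$, give
\begin{equation}
(\Phi-\hbar^2\partial_\hbar)V_j=V_j\big(\Phi+\tfrac16\hbar\sigma-\hbar^2\partial_\hbar\big).\label{stable}
\end{equation}
Hence $\Phi-\hbar^2\partial_\hbar$ preserves $\mathcal H_j$.

Write $U_j=1+N_j$, with $N_j=\sum_{l\ge1}\hbar^lN_{j,l}$ and
\begin{equation}
N_{j,l}=\tfrac12D_j^{-l}\big[(-1)^l(u_l+v_l)+(v_l-u_l)\sigma\big].\label{Nl}
\end{equation}
Let $\Pi_j$ take the principal part at $z_j$, and put $\Pi N=\sum_j\Pi_jN_j$. For a rational function $f$ regular at all $z_j$, define
\begin{equation}
\psi_f=(1+\Pi N)^{-1}f=\sum_{n\ge0}(-\Pi N)^nf .\label{psi}
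\end{equation}
Then $\Pi_jU_j\psi_f=0$, so $\psi_f$ lies in every $\mathcal H_j$. Moreover $\psi_f-f$ is rational, has poles only at the $z_j$, and vanishes at infinity. These properties determine $\psi_f$. Indeed, the lowest nonzero coefficient of a difference of two such series would have no poles and would vanish at infinity.

We claim that
\begin{equation}
K(z,w)=\psi_f(z)\qquad\text{for}\quad f(z)=\frac1{z-w}.\label{Kpsi}
\end{equation}
For the rest of this section we define $K$ by (\ref{Kpsi}). Appendix B shows that it agrees with (\ref{K}).

For $r\geq1$, $K_r$ is a polynomial in the $1/(z-z_j)$ and $1/(w-z_j)$ and vanishes when either argument is infinite. The form $K(s,w)K^*(s,z)\,ds$ has no residue at the $z_j$, by orthogonality, and none at infinity. Its residues at $s=z$ and $s=w$ therefore cancel:
\begin{equation}
K(z,w)=-K^*(w,z).\label{dual}
\end{equation}
Put $\psi_i=\psi_{z^i}$. Then $K=-\sum_i\psi_i(z)w^{-i-1}$ at large $w$, and $K=\sum_i\psi_i^*(w)z^{-i-1}$ at large $z$. It follows that
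\begin{equation}
\sum_{i,i'\ge0}\Phi_{i+i'+1}\,\psi_i(z)\psi^*_{i'}(w)=\big(\Phi(z)-\Phi(w)-\hbar^2\partial_\hbar\big)K(z,w).\label{CD}
\end{equation}
To see this, regard both sides as functions of $z$. They lie in every $\mathcal H_j$ by (\ref{stable}), have no other finite pole, and have the same polynomial part. So they are equal by uniqueness.

Finally, (\ref{K}) gives $\omega_{g,1}=K_{2g-1}(z,z)\,dz$. Expanding at infinity turns (\ref{Fg}) into the finite sum
\begin{equation}
(2g-2)F_g=\sum_{i,i'\ge0}\Phi_{i+i'+1}\,E^{i'i}_{2g-1},\qquad E_k^{i'i}=[\hbar^k]\sum_j\langle z^{i'},\psi_i\rangle_j ,\label{FE}
\end{equation}
where $[\hbar^k]$ extracts a coefficient.

\section{The two-loop coefficient of D-instantons}

Since $N_{j,1}=D_j^{-1}(\frac1{36}-\frac16\sigma)$, eq.~(\ref{Kpsi}) gives
\begin{equation}
K_1(z,w)=-\sum_j\Res_{s=z_j}\frac{ds}{(z-s)D_j}\Big[\frac1{36(s-w)}-\frac{\rho}{6(\bar s-w)}\Big].\label{K1res}
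\end{equation}
Put $s=\cos(\theta_j+\phi)$, $s_j=\sin\theta_j$, $\alpha_j=1/(z-z_j)$ and $\beta_j=1/(w-z_j)$. Dropping odd powers of $\phi$, which do not contribute, we have to order $\phi^2$
\begin{align*}
\frac{ds/d\phi}{(z-s)(s-w)}&=\alpha_j\beta_js_j\Big[1+\phi^2\Big((\alpha_j^2+\alpha_j\beta_j+\beta_j^2)s_j^2-\tfrac32z_j(\alpha_j+\beta_j)-\tfrac12\Big)\Big],\\
\frac{\rho\,ds/d\phi}{(z-s)(\bar s-w)}&=\alpha_j\beta_js_j\Big[1+\phi^2\Big((\alpha_j^2-\alpha_j\beta_j+\beta_j^2)s_j^2-\tfrac12z_j(\alpha_j+\beta_j)-\tfrac1{2s_j^2}\Big)\Big].
\end{align*}
Also $1/S=3[1+(p^2+q^2)\phi^2/10+\cdots]/(pq\phi^3)$. Therefore
\begin{align}
K_1(z,w)=\sum_{j=1}^{p-1}\frac{(-1)^js_j\alpha_j\beta_j}{24p^2q\sin q\theta_j}\Big[&(5\alpha_j^2-7\alpha_j\beta_j+5\beta_j^2)s_j^2-\frac32z_j(\alpha_j+\beta_j)\nonumber\\
&-\frac3{s_j^2}+\frac{p^2+q^2+1}2\Big].\label{K1}
\end{align}

The other contribution comes from the fluctuations of $\phi$. With $D=D_m$ and $G=G_{m,0}$, the relative correction to (\ref{dF}) from this source is $\hbar\mathcal B/D''$, where
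\[
\mathcal B=\frac{G''}{2G}-\frac{G'D'''}{2GD''}-\frac{D''''}{8D''}+\frac{5(D''')^2}{24(D'')^2}
\]
is evaluated at $\phi_n$. Introduce
\[
\chi=\cot\frac{\pi n}q,\qquad\gamma=\cot\frac{\pi np}q,\qquad H=\cot^2\frac{\pi n}q-\cot^2\frac{\pi m}p .
\]
From (\ref{D}), $D'''/D''=2p\gamma$ and $D''''/D''=-(q^2+3p^2)$. Using also $G'/G=-\chi(1+\chi^2)/H$, we find
\begin{equation}
\mathcal B=\frac{(1+\chi^2)(1+3\chi^2+2p\gamma\chi)}{2H}-\frac{\chi^2(1+\chi^2)^2}{2H^2}+\frac{q^2+3p^2}8+\frac{5p^2\gamma^2}6 .\label{B}
\end{equation}
Adding the two contributions gives, for every $(p,q)$ and $(m,n)$,
\begin{equation}
\boxed{\;c_1^{(m,n)}=2A_{m,n}\sin\theta_m\sin\phi_n\,K_1\big(\cos(\theta_m-\phi_n),\cos(\theta_m+\phi_n)\big)-\frac{\mathcal B}{q^2-p^2}\;}\label{c1}
\end{equation}
with $K_1$ and $\mathcal B$ as in (\ref{K1}) and (\ref{B}). Appendix A checks this against the string equations of pure gravity and of the Ising model.

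\section{The large-genus behavior}

Define
\begin{equation}
A_*=2p\sin\frac\pi p\;S\Big(\frac\pi q\Big)=\frac{2pq}{q^2-p^2}\sin\frac\pi p\,\sin\frac{\pi p}q .\label{Astar}
\end{equation}
Then $|A_{j,1}|\ge A_*$, with equality exactly when $jq\equiv\pm1\pmod p$.

\subsection{The contours}

We need two properties of $S$. Note first that $S$ is odd and increases on $[0,\pi/q]$.

\medskip\noindent
(i) \emph{For $0\le a\le\pi/q$, $|S(a+i\tau)|$ is strictly increasing in $|\tau|$.}

Up to a term independent of $\tau$, $4|S(a+i\tau)|^2$ equals
\[
\frac{\cosh2(q-p)\tau}{2(q-p)^2}+\frac{\cosh2(q+p)\tau}{2(q+p)^2}-\frac{\cos2pa\,\cosh2q\tau-\cos2qa\,\cosh2p\tau}{q^2-p^2}.
\]
For $k\ge1$ the coefficient of $(2\tau)^{2k}/(2k)!$ is
\[
\sum_{i=0}^{k-1}\Big[\binom{2k-2}{2i}-1\Big]q^{2k-2-2i}p^{2i}+2\,\frac{q^{2k}\sin^2pa-p^{2k}\sin^2qa}{q^2-p^2}.
\]
The sum is nonnegative, and positive for $k\ge3$. The last term is nonnegative because $q\sin pa\ge p\sin qa\ge0$. This proves (i).

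\medskip\noindent
(ii) \emph{There is $\delta>0$ such that, for $a_0,a_1\in[0,\pi/q]$, the inequality $S(a_0)+S(a_1)\le(1+\delta)S(\pi/q)$ implies $a_0+a_1<\pi/p$.}

This is automatic for $q>2p$, so let $q<2p$. If $a_0+a_1\ge\pi/p$, we lower $a_0$ and $a_1$ until equality holds, which only lowers $S(a_0)+S(a_1)$. Along $a_0+a_1=\pi/p$,
\[
\frac d{da_0}\big[S(a_0)+S(a_1)\big]=2\sin pa_0\,\cos\frac{\pi q}{2p}\,\sin\frac{q(a_0-a_1)}2 .
\]
The cosine is negative, so the minimum is at an end of the allowed interval. Its value there is $S(\pi/q)+S(\pi/p-\pi/q)>S(\pi/q)$. This proves (ii).

\medskip
For $0<\lambda\le1$, choose $a\in(0,\pi/q]$ with $S(a)=\lambda S(\pi/q)$. Let $\Gamma_j(\lambda)$ be the boundary of the rectangle $|{\rm Re}\,\phi|\le a$, $|{\rm Im}\,\phi|\le T$, mapped to the $z$-plane. Here $T$ is fixed so large that $|S|>2S(\pi/q)$ on the horizontal sides. The map $z=\cos\theta$ is injective on $0<{\rm Re}\,\theta<\pi$, and $a<\pi/p$. So $\Gamma_j(\lambda)$ is a Jordan curve, is invariant under $z\to\bar z$, and encloses no branch point except $z_j$. By (i), $D_j$ has no other zero inside it, and
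\begin{equation}
|D_j|\ge\lambda A_*\qquad\text{on }\Gamma_j(\lambda).\label{level}
\end{equation}
By (ii), the curves $\Gamma_j(\lambda_0)$ for even $j$ and $\Gamma_j(\lambda_1)$ for odd $j$ bound disjoint closed regions whenever
\begin{equation}
\lambda_0+\lambda_1\le1+\delta .\label{adm}
\end{equation}

\subsection{The free energy as a contour integral}

By (\ref{psi}), $E_k^{i'i}$ is a sum over words $T_{j_1,l_1}\cdots T_{j_n,l_n}$ in the letters $T_{j,l}=-\Pi_jN_{j,l}$, of total degree $\sum l_a=k$. Fix $M$ and take $k>2M$. Call a word \emph{heavy} if it contains a letter of degree at least $k-M$. Such a letter is unique. In appendix C we deduce from (\ref{level}) and (\ref{adm}) that all other words together contribute
\begin{equation}
O\big(\Gamma(k-M)A_*^{-k}\big).\label{rem}
\end{equation}

In a heavy word, the factors to the right of the large letter sum to $\psi_i$, and those to the left sum to $(1+\Pi N)^{-1}$. To evaluate the latter, let $s$ be any series meromorphic at $z_j$, and put $f=(1+\Pi N)^{-1}\Pi_js$. Then $U_{j'}f-\delta_{jj'}s$ is holomorphic at $z_{j'}$. Write $\psi^*_{i'}=V_j^*h_j$ with $h_j$ holomorphic at $z_j$. Since $(\psi^*_{i'}-z^{i'})f=O(z^{-2})$ at infinity, eq.~(\ref{transpose}) gives
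\[
\sum_{j'}\langle z^{i'},f\rangle_{j'}=\sum_{j'}\langle\psi^*_{i'},f\rangle_{j'}=\langle h_j,s\rangle_j .
\]
The heavy words therefore add up to
\begin{equation}
-\sum_j\sum_{r=0}^M[\hbar^r]\,\langle h_j,N_{j,k-r}\psi_i\rangle_j .\label{heavy}
\end{equation}

Only finitely many coefficients of $h_j$ and $\psi_i$ occur here, and each residue can be computed on $\Gamma_j(1)$. We may thus insert (\ref{late}) into (\ref{Nl}), with an error of order (\ref{rem}). This replaces $N_{j,l}$ by
\[
\frac1{2\pi}\sum_r\Gamma(l-r)\Big\{(-D_j)^{r-l}\,[\hbar^r]\frac{u-v}2-D_j^{r-l}\,[\hbar^r]\frac{u^*+v^*}2\,\sigma\Big\}.
\]
In the first term we use $\langle f,h\rangle_j=-\langle\sigma f,\sigma h\rangle_j$. Both terms then contain $\sigma\psi_i$, and they combine through
\[
\frac{u^*+v^*}2\,h_j+\frac{u^*-v^*}2\,\sigma h_j=V_j^*h_j=\psi^*_{i'} .
\]
We obtain
\begin{equation}
E_k^{i'i}=\frac1{2\pi}\sum_j\sum_{r=0}^M\Gamma(k-r)\Res_{z_j}D_j^{r-k}\,[\hbar^r]\big(\psi^*_{i'}\,\sigma\psi_i\big)\,dz+O\big(\Gamma(k-M)A_*^{-k}\big).
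\end{equation}

Now set $k=2g-1$ and sum as in (\ref{FE}). Since $\rho\,dz=-(\sin^2\theta_j-\sin^2\phi)^{1/2}d\phi$, eq.~(\ref{CD}) at the points $(\bar z,z)$ reads
\[
\sum_{i,i'}\Phi_{i+i'+1}\,\psi^*_{i'}\,\sigma\psi_i\,dz=(D_j+\hbar^2\partial_\hbar)G_j\,d\phi .
\]
Thus $G_{j,r}$ appears with the factor $\Gamma(k-r)+r\Gamma(k-r-1)=(2g-2)\Gamma(2g-2-r)$. Dividing by $2g-2$ gives
\begin{equation}
F_g=\frac1{2\pi}\sum_j\sum_{r=0}^M\Gamma(2g-2-r)\Res_{\phi=0}\frac{G_{j,r}\,d\phi}{D_j^{\,2g-2-r}}+O\big(\Gamma(2g-2-M)A_*^{-2g}\big).\label{contour}
\end{equation}

\subsection{The dominant instanton}

In the strip $|{\rm Re}\,\phi|<\pi/p$, the only pole of $G_{j,r}$ is $\phi=0$. We can therefore compute each residue in (\ref{contour}) on $\Gamma_j(1)$. By (i), the minimum of $|D_j|$ on this curve is $|A_{j,1}|$, and it is attained only at the double points $\phi=\pm\pi/q$. Hence all $j$ with $jq\not\equiv\pm1\pmod p$ are exponentially suppressed.

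Let $j=m$ be one of the remaining values. The summand in (\ref{contour}) is unchanged by $D_m\to-D_m$, $\hbar\to-\hbar$, so we may assume $A_{m,1}=A_*$. By (\ref{dual}) the integrand is odd in $\phi$, so the two saddle points contribute equally. The residue is then asymptotically $\frac1\pi\int d\tau$ along $\phi=\pi/q+i\tau$.

Near $\tau=0$ we deform this line to the curve $D_m=A_*+s^2$ with $s$ real, and expand the rest of the integrand in $s$. We compare
\begin{align*}
\Gamma(2g-2-r)\int\frac{s^{2i}\,ds}{(A_*+s^2)^{2g-2-r}}&=\Gamma(i+\tfrac12)\,\frac{\Gamma(2g-\frac52-r-i)}{A_*^{2g-5/2-r-i}},\\
\hbar^r\int s^{2i}e^{-(A_*+s^2)/\hbar}\,ds&=\Gamma(i+\tfrac12)\,\hbar^{r+i+1/2}e^{-A_*/\hbar}.
\end{align*}
By Laplace's method, the contribution of $j=m$ is $1/\pi$ times the series (\ref{series}), with each $\hbar^{l+1/2}e^{-A_*/\hbar}$ replaced by $\Gamma(2g-\frac52-l)A_*^{l+5/2-2g}$. The prefactor is $+|\mathcal N_{m,1}|$, because $G_{m,0}(\pi/q)>0$.

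For $p=2$ there is one such $m$. For $p\ge3$ there are two, $m$ and $p-m$, and they contribute equally. Indeed, choose the primitive with $\Phi(-z)=\epsilon\Phi(z)$, $\epsilon=(-1)^{p+q}$. Uniqueness of $K$ and (\ref{dual}) then give $D_{p-m}=-\epsilon D_m$ and $G_{p-m}(\phi;\hbar)=G_m(\phi;-\epsilon\hbar)$.

Since $M$ was arbitrary, we have proved the following.

\medskip\noindent
{\bf Theorem.} \emph{Let $2\le p<q$ be coprime, and choose $1\le m\le p-1$ with $mq\equiv\pm1\pmod p$. Put $\nu=1$ for $p=2$ and $\nu=2$ for $p\ge3$. For every $L\ge1$, as $g\to\infty$,}
\begin{align}
F_g={}&\frac\nu\pi\sqrt{\frac{\cot^2(\pi/q)-\cot^2(\pi m/p)}{8\pi(q^2-p^2)}}\;A_*^{2-2g}\nonumber\\
&\times\Bigg[\sum_{l=0}^{L-1}c_l^{(m,1)}\,\Gamma\big(2g-\tfrac52-l\big)+O\Big(\Gamma\big(2g-\tfrac52-L\big)\Big)\Bigg].\label{main}
\end{align}
\emph{Here $A_*$ is given by (\ref{Astar}), and the $c_l^{(m,1)}$ are the instanton coefficients in (\ref{series}). In particular $c_0=1$, and $c_1$ is given by (\ref{c1}).}

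\medskip
The theorem has two immediate consequences.

First, the $F_g$ determine the action, the normalization $|\mathcal N_{m,1}|$ and every loop coefficient of the $(m,1)$ instanton. These data are therefore the same for any two matrix models with the same double scaled perturbation series. For this instanton, the one-loop universality of \cite{IKY} holds to all orders.

Second, the smallest of all ZZ actions is $A_{\min}=2pq\sin(\pi/p)\sin(\pi/q)/(q^2-p^2)$, so that
\begin{equation}
\frac{A_*}{A_{\min}}=\frac{\sin(\pi p/q)}{\sin(\pi/q)} .
\end{equation}
This equals $1$ only for $q=p+1$. In every non-unitary model, the ZZ branes lighter than $A_*$ are absent from the large-genus behavior. The dominant brane need not be $(1,1)$ either. For $(p,q)=(5,7)$ it is the pair $(2,1)$ and $(3,1)$.

\section{Conclusions and discussions}

We have shown that the coefficient computed in \cite{IKY} is the exact constant in the growth of the genus expansion of every $(p,q)$ string. The $1/g$ corrections to this growth are the loop corrections around the same instanton. The first of these is given by (\ref{c1}) for all ZZ branes. It is a target for the worldsheet methods of \cite{EMMS}, where it should arise from the three-holed sphere and the disk with a handle.

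Our results concern the conformal background, and the theorem concerns the leading exponential order in $g$. We have not determined the weights with which the other branes enter the Borel transform on its other sheets. For those branes, (\ref{c1}) is a statement about the continuum amplitude (\ref{dF}). We have not rederived that amplitude beyond one loop from the finite-$N$ integral.

The estimates use the curve only through the contours of section 5.1. It would be interesting to find such contours for other backgrounds and for the two-matrix model away from criticality.

\appendix
\section{The $(2,3)$ and $(3,4)$ models}

Evaluating (\ref{K1}), (\ref{B}) and (\ref{c1}) gives the following values.
\begin{center}
\begin{tabular}{cc|cccc}
$(p,q)$&$(m,n)$&$A_{m,n}$&$K_1$&$\mathcal B$&$c_1$\\\hline
$(2,3)$&$(1,1)$&$6\sqrt3/5$&$-10/81$&$173/72$&$-37/40$\\
$(3,2)$&$(1,1)$&$-6\sqrt3/5$&$7/18$&$19/8$&$-37/40$\\
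$(3,4)$&$(1,1)$&$6\sqrt6/7$&$1/18$&$43/8$&$-5/8$\\
$(3,4)$&$(1,2)$&$12\sqrt3/7$&$-2/9$&$31/8$&$-95/56$
\end{tabular}
\end{center}
The second row uses the formulas of section 4 with $x$ and $y$ exchanged. The two contributions to $c_1$ change, but their sum does not.

For Painlev\'e I, the one-instanton free energy has action $8\sqrt3/5$ and first correction $-37/(64\sqrt3)$ \cite{MSW}. Their product is $-37/40$. Moreover (\ref{main}) gives $F_gA_*^{2g-2}\sim\Gamma(2g-\frac52)/(2\pi\sqrt{30\pi})$, which is the known Painlev\'e I asymptotics \cite{Kapaev,MSW}.

The Ising string equation \cite{BDKS} is
\[
f^3-ff''-\tfrac12f'^2+\tfrac2{27}f''''=t,\qquad f=t^{1/3}\big(1-\tfrac1{18}t^{-7/3}+\cdots\big),
\]
with $f\propto F''$. We linearize and insert $\delta f=t^\beta\exp(\frac67kt^{7/6})(1+d\,t^{-7/6}+\cdots)$. The first three orders give
\[
\tfrac2{27}k^4-k^2+3=0,\qquad\beta=-\tfrac14,\qquad\tfrac{14}3\big(\tfrac2{27}k^2-\tfrac12\big)kd=\tfrac{119}{972}k^2-\tfrac{49}{144}.
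\]
So $kd=-13/48$ for $k^2=9/2$, and $kd=47/48$ for $k^2=9$. Integrating twice gives $c_1=-\frac67(kd+1)$. This is $-5/8$ and $-95/56$ respectively, in agreement with the table.

\section{The loop equations}

We prove that the kernel defined by (\ref{Kpsi}) equals (\ref{K}), following the method of \cite{BE,BBE}.

Put $W_1(z)=y\,x'/\hbar+\sum_{r\ge1}\hbar^rK_r(z,z)$, where $x'=dx/dz$. For a set of points $I=\{w_1,\dots,w_b\}$, let $\mathsf M_I$ be the matrix with entries $K(w_a,w_{a'})$ off the diagonal and $W_1(w_a)$ on it. The connected parts of $\det\mathsf M_I$ are $W_1$ and
\begin{equation}
W_b=(-1)^{b-1}\sum_{b\text{-cycles }\pi}\ \prod_aK(w_a,w_{\pi(a)}),\qquad b\ge2 .\label{det}
\end{equation}
Let $\widetilde W_b$ be $W_b$ with $y\,x'/\hbar$ removed for $b=1$ and $(w_1-w_2)^{-2}$ removed for $b=2$. The simple poles at $w_1=w_2$ cancel between the steps $1\to2$ and $2\to1$ of the cycles. Thus $\widetilde W_b$ has poles only at the $z_j$. It vanishes at infinity and is $O(\hbar)$.

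Near $z_j$, define $X$ by $\frac43X^{3/2}=D_j$. It is a holomorphic function of $x$ with a simple zero. Let $\Psi(x)$ be the $2\times2$ matrix whose rows are
\[
e^{D_j/2\hbar}\big(X^{-1/4}u,\ X^{1/4}v\big)
\]
and its continuation from $z$ to $\bar z$. By (\ref{airy}), $\det\Psi$ is constant and $\hbar\Psi^{-1}\partial_X\Psi=\left(\begin{smallmatrix}0&X\\1&0\end{smallmatrix}\right)$.

A series $f$ lies in $\mathcal H_j$ exactly when the two values of $e^{D_j/2\hbar}f/\sqrt{x'}$ form a column equal to $\Psi$ times a vector holomorphic in $x$. It lies in $\mathcal H_j^*$ exactly when the two values of $e^{-D_j/2\hbar}f/\sqrt{x'}$ form a holomorphic row times $\Psi^{-1}$. By (\ref{dual}), $K$ lies in $\mathcal H_j$ in its first argument and in $\mathcal H_j^*$ in its second. Letting $z$ and $w$ run over the two points above $x$ and $\tilde x$, we get the matrix identity
\[
\frac{e^{(D_j(z)-D_j(w))/2\hbar}K(z,w)}{\sqrt{x'(z)x'(w)}}=\frac{\Psi(x)R(x,\tilde x)\Psi(\tilde x)^{-1}}{x-\tilde x},
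\]
where $R$ is holomorphic and $R(x,x)=1$.

The finite part at $\tilde x=x$ is $\Psi(\partial_xR+\Psi^{-1}\partial_x\Psi)\Psi^{-1}$. Its trace and determinant are holomorphic in $x$. This remains true after adding $\hbar^{-1}\partial_x(\Phi-D_j/2)$ times the identity. Hence
\begin{equation}
\frac{\det\mathsf M_{\{z\}\cup I}}{x'(z)}+\frac{\det\mathsf M_{\{\bar z\}\cup I}}{x'(\bar z)}\qquad\text{and}\qquad\frac{\det\mathsf M_{\{z,\bar z\}\cup I}}{x'(z)x'(\bar z)}\label{hol}
\end{equation}
are holomorphic at $z_j$ when $I$ is empty. For generic nonempty $I$ we have $\mathsf M_I^{-1}=O(\hbar)$. The Schur complement
\[
K(z,w)-\sum_{a,a'}K(z,w_a)(\mathsf M_I^{-1})_{aa'}K(w_{a'},w)
\]
has the same local properties as $K$, so the same argument proves (\ref{hol}).

Passing to connected parts by induction on $|I|$, we find that
\[
\frac{W(z,I)}{x'(z)}+\frac{W(\bar z,I)}{x'(\bar z)}\qquad\text{and}\qquad\frac{W(z,\bar z,I)+\sum_{J\subset I}W(z,J)W(\bar z,I\setminus J)}{x'(z)x'(\bar z)}
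\]
are holomorphic at $z_j$. These are the linear and quadratic loop equations. Isolate the terms containing $y\,x'/\hbar$ in the second expression, and use the first to eliminate $\widetilde W(\bar z,I)$. Cauchy's formula then expresses $\widetilde W_{b+1}$ as $\hbar$ times the right-hand side of (\ref{TR}), with each $\omega$ replaced by the corresponding $W$ and $y\,x'/\hbar$ omitted. Because of the explicit factor $\hbar$, this system has a unique power series solution. Therefore
\[
W_b\,dw_1\cdots dw_b=\sum_g\hbar^{2g-2+b}\omega_{g,b}.
\]

It is proved in \cite{ABDKS} that, on a genus zero curve with simple zeros of $dx$ at which $dy\ne0$, these series are also given by (\ref{det}) with the kernel (\ref{K}). The same holds for $b=1$ by inspection. Now $W_2$ and $W_3$ fix the sum and the product of $K_{12}K_{23}K_{31}$ and $K_{13}K_{32}K_{21}$. These two series have different leading terms, so each is fixed separately. The two kernels thus differ by a factor $f(z)/f(w)$, and $W_1$ forces $f$ to be constant.

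\section{The remainder}

We prove (\ref{rem}). Constants may depend on $p,q,i,i'$ and $M$, but not on $k$.

Take contours with levels $(\lambda_0,\lambda_1)$ satisfying (\ref{adm}). Outside $\Gamma_j$, the operator $\Pi_j$ is the Cauchy integral over $\Gamma_j$. Together with its boundary value, this integral is bounded on $L^2$ of the union of the contours, which are piecewise smooth and have no cusps. The operator $\sigma$ is also bounded, and $|u_l|,|v_l|\le C(l-1)!$. By (\ref{level}), a word with $n$ letters contributes at most
\begin{equation}
C^{n+1}A_*^{-k}\lambda_0^{-k_0}\lambda_1^{-k_1}\prod_a(l_a-1)!\,,\label{word}
\end{equation}
where $k_0$ and $k_1$ are the total degrees of its letters with even and odd $j$.

The value of a word does not depend on the contours, so we may choose the levels separately for each word. Fix an integer $\Lambda\ge\max(1,4/\delta)$. We use only levels in $\Lambda^{-1}\mathbb Z$. There are finitely many of these, so $C$ is uniform.

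Let $B(k)$ be the sum of $(2pC)^n\prod_a(l_a-1)!$ over all compositions $k=l_1+\dots+l_n$, with $B(0)=1$. The factor $(2p)^n$ accounts for the labels $j$ and for the interleaving of even and odd letters. Since $\sum_ss!(r-s)!\le3\,r!$, the sum of $\prod_a(l_a-1)!$ over compositions with $n$ parts is at most $3^n(k-n)!\le3^nk!/n!$. Hence $B(k)\le C'k!$. The words with given $(k_0,k_1)$ therefore contribute
\begin{equation}
O\big(A_*^{-k}\lambda_0^{-k_0}\lambda_1^{-k_1}k_0!\,k_1!\big).\label{block}
\end{equation}
Put $r=\min(k_0,k_1)$ and $\eta=1/(4\Lambda)$. There are three cases.

\emph{The case $r\ge\eta k$.} Choose
\[
\lambda_e=\min\Big\{1,\ \frac{\lfloor\Lambda k_e/k\rfloor+2}\Lambda\Big\},\qquad e=0,1.
\]
These levels satisfy (\ref{adm}) and $\lambda_e\ge(1+\eta)k_e/k$. We also have $k_0!\,k_1!\,k^k/(k_0^{k_0}k_1^{k_1})\le(k+1)!$. So the sum of (\ref{block}) over this range is $O\big((k+2)!\,(1+\eta)^{-k}A_*^{-k}\big)$, which is negligible.

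\emph{The case $M<r<\eta k$.} Give level $1$ to the class with the larger total degree and level $1/\Lambda$ to the other. Then (\ref{block}) is $O(A_*^{-k}\Lambda^rr!\,(k-r)!)$. For large $k$, successive terms decrease by at least a factor $2$. The sum is $O(A_*^{-k}(k-M-1)!)$.

\emph{The case $r\le M$.} Use the same levels. The factor $\Lambda^r$ in (\ref{word}) is now bounded, and we must sum over words that are not heavy. Those containing a letter of degree $k-s$, with $M<s\le k/2$, contribute
\[
O\Big(A_*^{-k}\sum_{M<s\le k/2}(k-s-1)!\sum_{s'=0}^sB(s')B(s-s')\Big)=O\big(A_*^{-k}(k-M-1)!\big).
\]
In each remaining word, every letter has degree below $k/2$. Such a word can be cut into two words of degrees $s$ and $k-s$, with $k/4\le s\le3k/4$. The sum of $B(s)B(k-s)$ over this range is exponentially smaller than $k!$.

The three cases together give (\ref{rem}).

\end{document}
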